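# Exotic prelegendrians in every corank, and a lifting criterion in corank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández, del Pino and Zhou found infinitely many formally isotopic, pairwise non-isotopic prelegendrian tori in the standard fat distribution of corank two. We construct such families in every corank: near every point of every fat manifold, in every fat Carnot group, and in closed examples. In corank two we prove that a closed connected oriented Legendrian in a Darboux chart is isotopic to the lift of a prelegendrian in a ball exactly when its Thurston–Bennequin invariant vanishes. Consequently every closed connected orientable 3-manifold has infinitely many exotic prelegendrian embeddings in $\mathbb C^3$, and for $r\ge1$ the space $\mathbb C^{2r+1}$ contains a prelegendrian sphere only when $r=1$.

## 1. Introduction

A distribution $\mathcal D$ of rank $2n>0$ and corank $k$ on $M$ is *fat* if $d\alpha|_{\mathcal D}$ is nondegenerate for every nowhere-zero local section $\alpha$ of the annihilator $\mathcal D^\perp$. Put $m=n+k-1$. The sphere bundle
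$$\pi:\mathcal C(M)=\mathbb S\mathcal D^\perp\to M$$
is then a contact manifold of dimension $2m+1$. We assume $k\ge2$ throughout, which forces $n$ to be even and $2n>k$.

An $m$-dimensional submanifold $\Lambda$ is *prelegendrian* if $T\Lambda+\mathcal D$ is a hyperplane field along $\Lambda$. We take this field to be cooriented. It then defines a Legendrian in $\mathcal C(M)$, the *lift* of $\Lambda$.

A *formal* prelegendrian embedding is an embedding together with a homotopy of its differential, through monomorphisms, to a monomorphism $\Phi$ such that $\operatorname{im}\Phi+\mathcal D=\ker\alpha$ is a hyperplane and $\operatorname{im}\Phi\cap\mathcal D$ is $d\alpha$-isotropic.

A *fat group* is $\mathbb R^{2n}\times\mathbb R^k$ with $\mathcal D=\ker(dz-\frac12\omega(v,dv))$, where $\omega$ is an $\mathbb R^k$-valued skew form and $a\cdot\omega$ is nondegenerate for all $a\neq0$. The standard fat $\mathbb C^{2r+1}$ is an example.

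### Previous results

The strongest results I know of are those of Fernández, del Pino and Zhou [FPZ], all in corank two.

- Their main theorem gives infinitely many formally isotopic, pairwise non-isotopic prelegendrian tori in the standard $\mathbb C^{2r+1}$. It extends to $\mathbb{CP}^{2r+1}$ and to certain spaces of complex contact elements.
- They find exotic pairs diffeomorphic to products of $T^{r+1}$ with spheres in $\mathbb C^{2r+1}$, and exotic pairs coming from real hypersurfaces in spaces of complex contact elements.
- They construct closed prelegendrians near points whose nilpotentisation is the complex Heisenberg algebra.

They ask whether the h-principle fails in corank $k>2$, mentioning work in progress for $k=4$. They also ask whether $\mathbb C^{2r+1}$ contains a prelegendrian sphere. We answer both questions.

### New results

Call a compact connected oriented manifold $F$ *admissible* if $\partial F$ is nonempty and connected and $TF\otimes\mathbb C$ is trivial.

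**Theorem A.** *Let $(M,\mathcal D)$, of any corank $k\ge2$, be one of the following:*

1. *a sufficiently small neighbourhood of any point of any fat manifold;*
2. *any fat group;*
3. *the standard $\mathbb{CP}^{2r+1}$, the quaternionic contact sphere $S^{4r+3}$, or the octonionic contact sphere $S^{15}$ (coranks $2$, $3$, $7$);*
4. *a manifold obtained from these by passing to nonempty open subsets, passing to manifolds they cover, or applying compactly supported homotopies of the fat structure.*

*Let $S$ be either*

- *(a) $K\times\partial F$, where $K^{k-1}$ is closed, connected and parallelisable and $F^{n+1}$ is admissible; or*
- *(b) when $k=2$, the boundary of an admissible $F^{m+1}$ with $\chi(F)$ even.*

*Then there are infinitely many formally isotopic prelegendrian embeddings $S\to M$ whose images are pairwise not prelegendrian isotopic. No two of their lifts are related by a contactomorphism of $\mathcal C(M)$.*

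The main theorem of [FPZ] is the case $M=\mathbb C^{2r+1}$, $S=T^{2r+1}$. Fatness is an open condition on $\omega$, and rational $\omega$ give groups with lattices. So the list includes closed manifolds of every rank and corank $k\ge2$ in which fat distributions exist.

A closed Legendrian in $\mathbb R^{2m+1}$ can be shrunk and placed in a Darboux chart of any connected cooriented contact manifold. The result is unique up to Legendrian isotopy.

**Theorem B.** *Let $(M,\mathcal D)$ be any fat manifold of corank two diffeomorphic to $\mathbb R^{2m}$. A closed connected oriented Legendrian $L\subset\mathbb R^{2m+1}$, placed in a Darboux chart of $\mathcal C(M)$, is Legendrian isotopic to the lift of an embedded prelegendrian if and only if $\operatorname{tb}(L)=0$.*

**Corollary C.** *Let $M$ be as in Theorem B.*

1. *A closed connected orientable $m$-manifold has a prelegendrian embedding in $M$ if and only if it has a totally real embedding in $\mathbb C^m$. In particular, $S^m$ has one if and only if $m=3$.*
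2. *Every closed connected orientable 3-manifold has infinitely many formally isotopic, pairwise non-isotopic prelegendrian embeddings in the standard $\mathbb C^3$.*

The embeddings in Theorem A exist in every fat manifold. The list of ambient manifolds is needed only to distinguish them, and I do not claim global rigidity for all fat manifolds.

The Legendrian lift and the zooming argument come from [FPZ]. The products in Section 3 are a coordinate-free form of spinning [EES]. Distinguishing Legendrians by the topology of flexible fillings is an idea of [EGL]. The proof of Theorem B was suggested by the co-real front criterion of [FPZ] and Gromov's h-principle for co-real submanifolds.

## 2. Preliminaries

**Lemma 2.1.** *If $L\subset\mathcal C(M)$ is Legendrian and $\pi|_L$ is an embedding, then $\Lambda=\pi(L)$ is prelegendrian with lift $L$.*

*Proof.* $L$ gives a section $\alpha$ of $\mathcal D^\perp$ along $\Lambda$ with $T\Lambda\subset\ker\alpha$. Extend $\alpha$ locally. Then $d\alpha$ vanishes on $T\Lambda$, so $\dim(T\Lambda\cap\mathcal D)\le n$. Hence $\dim(T\Lambda+\mathcal D)\ge2n+k-1$, and $T\Lambda+\mathcal D=\ker\alpha$. ∎

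**Lemma 2.2.** *For each point of a fat manifold there is a fat group $G$ with the following properties.*

1. *For a small neighbourhood $U$ of the point, $\mathcal C(U)$ is contactomorphic to an open subset of $\mathcal C(G)$.*
2. *If a closed Legendrian in a Darboux chart is isotopic in $\mathcal C(G)$ to a lift, then the same holds in $\mathcal C(U)$ for every connected neighbourhood $U$.*

*Proof.* Choose coordinates with $\mathcal D=\ker(dz-A(v,z)dv)$ and $A(0)=0$. The pullback under $(v,z)\mapsto(sv,s^2z)$ is
$$\mathcal D_s=\ker\big(dz-s^{-1}A(sv,s^2z)\,dv\big).$$
This family extends smoothly to $s=0$. After a quadratic change of $z$, the limit $\mathcal D_0$ is a fat group $G$.

Identify all the contactisations with products with $S^{k-1}$. Over any bounded open set, Moser's argument gives, for small $s$, contact embeddings $\psi_s$ from the contactisation of $\mathcal D_0$ into that of $\mathcal D_s$. They are smooth in $s$, and $\psi_0$ is the inclusion.

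Over the ball of radius $2$, the image of $\psi_s$ contains the contactisation of the unit ball for small $s$. This proves (1). For (2), choose the bounded set to contain the projection of the isotopy. If $\pi|_L$ is an embedding, so is $\pi\circ\psi_s|_L$ for small $s$, and Lemma 2.1 applies. ∎

A *filling* of a closed connected Legendrian $L\subset Y$ is a connected embedded exact Lagrangian in the symplectisation $\mathbb R\times Y$ that equals $[T,\infty)\times L$ outside a compact set. Call it *inessential* if its fundamental group maps trivially to $\pi_1Y$. We use two known theorems.

**(F1)** [EGL, Corollary 4.5]. An admissible $F$ of dimension $d+1\ge3$ embeds in the standard symplectic $(2d+2)$-ball as an exact Lagrangian with Legendrian boundary.

By general position this Lagrangian misses a radius. It is therefore a filling of a Legendrian in $S^{2d+1}\setminus\{\mathrm{pt}\}\cong\mathbb R^{2d+1}$. After a dilation it lies over an arbitrarily small ball.

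**(F2)** (Seidel, Ekholm, Dimitroglou Rizell; see [CDGG, Theorem 1.1], and §1.1.1 there for the ungraded case.) Let $P$ be a Liouville manifold, and let $F$ fill a chord-generic Legendrian $L\subset P\times\mathbb R$. Then $H_*(F;\mathbb Z/2)$ is isomorphic to a linearised contact cohomology of $L$. In particular, its dimension is at most the number of Reeb chords of $L$, which is finite.

Define
$$\beta(L)=\sup\{\dim H_*(F;\mathbb Z/2): F\text{ an inessential filling of }L\},$$
with $\sup\emptyset=0$. This is invariant under all contactomorphisms, including those that reverse the coorientation. Hence it is invariant under Legendrian isotopy.

**Proposition 2.3.** *For $M$ as in Theorem A, $\beta$ is finite on every closed connected Legendrian in $\mathcal C(M)$.*

*Proof.* Call a contact manifold *bounded* if $\beta$ is always finite on it.

For a fat group $G$, the contact form on $\mathcal C(G)=G\times S^{k-1}$ is $a\cdot(dz-\frac12\omega(v,dv))$. Write $z=ua+\zeta$ with $\zeta\perp a$. The form becomes $du-\lambda$, where
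$$\lambda=\zeta\cdot da+\tfrac12\,a\cdot\omega(v,dv)\qquad\text{on }P=T^*S^{k-1}\times\mathbb R^{2n}.$$
The flow $(\zeta,v)\mapsto(e^s\zeta,e^{s/2}v)$ multiplies $\lambda$ by $e^s$, and its generator lies in $\ker\lambda$. It is therefore the Liouville flow, and $P$ is a Liouville manifold. By (F2), $\mathcal C(G)$ is bounded.

Open subsets of bounded manifolds are bounded, so Lemma 2.2 gives case (1). If a covering of $Y$ is bounded, so is $Y$, because all inessential fillings of $L$ lift to inessential fillings of one fixed lift of $L$. Together with Gray stability, this handles case (4).

Finally, suppose $Y^{2m+1}\setminus A$ is bounded, where $A$ is a closed submanifold of dimension less than $m$. Then $Y$ is bounded. Indeed, we may assume $L$ misses $A$, and a generic small contactomorphism fixed near $L$ moves the projection of a given filling off $A$. The filling remains inessential because $A$ has codimension at least $3$.

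The two spheres in case (3) become fat groups after removing a point, by the Cayley transform, so we take $A$ to be a fibre of $\pi$. The standard contact sphere is bounded, taking $A$ to be a point, and it covers $\mathcal C(\mathbb{CP}^{2r+1})$ by [FPZ, §4]. ∎

## 3. Exotic families

**Lemma 3.1.** *Let $K^{k-1}\subset\mathcal C(M)$ be a closed isotropic submanifold which $\pi$ embeds with $T\pi(K)\cap\mathcal D=0$.*

1. *The symplectic normal bundle of $K$ is the restriction of the bundle $(\pi^*\mathcal D,d\alpha)$ over $\mathcal C(M)$.*
2. *Suppose a neighbourhood of $K$ is identified with a neighbourhood of $K\times0$ in $T^*K\times\mathbb R^{2n+1}$. Then $\pi$ embeds $K\times\mathbb B$ as an open subset of $M$, for a small ball $\mathbb B\subset\mathbb R^{2n+1}$.*
3. *In this open set, the product of $K$ with a (formal) Legendrian embedding into $\mathbb B$ is a (formal) prelegendrian embedding.*

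*Proof.* Let $V=\ker d\pi$, and let $\perp$ denote the symplectic orthogonal in the contact hyperplane $\xi$. Differentiating the tautological form $\sum a_i\alpha_i$ shows that $V^\perp=d\pi^{-1}(\mathcal D)$. The hypothesis gives $\xi=TK\oplus V^\perp$, so $TK$ and $V$ are perfectly paired. Hence
$$TK^\perp/TK\cong(TK\oplus V)^\perp\cong V^\perp/V,$$
which proves (1).

Along $K$ we have $T(K\times\mathbb B)\cap\xi=TK^\perp$, which meets $V$ trivially. So $\pi|_{K\times\mathbb B}$ is a local diffeomorphism along $K$. It is injective on $K$, which proves (2).

The submanifold $K\times\mathbb B$ is thus a section $\alpha$ of $\mathcal D^\perp$, and after scaling $\alpha$ is the pullback of the standard contact form on $\mathbb B$. Since $TK\subset\ker d\alpha$, fatness gives $TK\oplus\mathcal D=\ker\alpha$. For every Legendrian plane $\ell$ in $\mathbb B$, the space $TK\oplus\ell$ lies in $\ker\alpha$ and is $d\alpha$-isotropic. This proves (3). ∎

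**Proposition 3.2.** *Let $\Lambda$ be a closed connected prelegendrian whose lift $L$ has an inessential filling $F$. Suppose $\Lambda$ contains a closed connected $K^{k-1}$ with trivial normal bundle and $TK\cap\mathcal D=0$. Then there are prelegendrian embeddings $\Lambda_j$ of the same manifold, formally isotopic to one another, whose lifts satisfy $\beta(L_j)\to\infty$.*

*Proof.* By the Legendrian neighbourhood theorem, $L$ is identified near $K$ with the zero section of $J^1(K\times\mathbb R^n)=T^*K\times\mathbb R^{2n+1}$. Choose $\mathbb B$ as in Lemma 3.1, so small that $\Lambda$ meets $K\times\mathbb B$ only in $K\times(\mathbb R^n\cap\mathbb B)$.

Let $F_j$ be the connected sum of $j$ copies of $S^1\times S^n$, minus an open ball. By (F1), it fills a Legendrian sphere $N_j$ over a ball disjoint from $\mathbb R^n\subset\mathbb R^{2n+1}$. Ambient surgery along an isotropic arc [DR] gives an exact Lagrangian one-handle cobordism from $\mathbb R^n\sqcup N_j$ to $D_j=\mathbb R^n\#N_j$, trivial away from the arc.

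Concatenating with $F_j$ gives an exact cobordism $C_j$ from $\mathbb R^n$ to $D_j\cong\mathbb R^n$. Its two ends and its trivial part form a connected set, on which we normalise the primitive to be zero. After a dilation, $C_j$ is trivial outside a compact subset of $\mathbb B$.

Define $\Lambda_j$ by replacing $K\times\mathbb R^n$ with $K\times D_j$ inside $K\times\mathbb B$. Extend $K\times C_j$ by the trivial cylinder and stack it on $F$. This gives a filling of $L_j$ homotopy equivalent to $F\cup_K(K\times F_j)$. It is inessential by van Kampen's theorem, and its total Betti number tends to infinity by Mayer–Vietoris.

It remains to show that the $D_j$ lie in finitely many compactly supported formal Legendrian classes (compare [Mu, Appendix A]). Since $n\ge2$, all long embeddings $\mathbb R^n\to\mathbb R^{2n+1}$ are smoothly isotopic (Whitney–Wu). So the formal classes are a quotient of $\pi_{n+1}(V_{2n+1,n},U(n))$, where $V_{2n+1,n}$ is the Stiefel manifold. Since $n$ is even,
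$$\pi_{n+1}(V_{2n+1,n})=\mathbb Z/2,\qquad\pi_n(U(n))=0.$$
There are therefore at most two classes. Pass to a subsequence lying in one of them. Dilations bring the formal isotopies inside $\mathbb B$, and Lemma 3.1(3) finishes the proof. ∎

### Proof of Theorem A, assuming Theorem B for case (b)

It suffices to find one embedding of $S$ satisfying the hypotheses of Proposition 3.2. By Proposition 2.3, the numbers $\beta(L_j)$ are then distinct along a subsequence. A prelegendrian isotopy lifts to a Legendrian isotopy, and reversing the coorientation changes the lift by the antipodal contactomorphism. So the theorem follows.

We work in a coordinate ball $U\subset M$.

*Case (a).* By Hirsch's theorem, $K$ immerses in $\mathbb R^k$ with null-homotopic Gauss map. Regard $\mathbb R^k$ as a small disc in $U$ transverse to $\mathcal D$. Since $2(k-1)<2n+k$, a small perturbation embeds $K$ in $U$ with $TK\cap\mathcal D=0$.

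The cooriented hyperplanes $TK\oplus\mathcal D$ form an isotropic lift of $K$, which is null-homotopic in $\mathcal C(U)\simeq S^{k-1}$. By Lemma 3.1(1) its symplectic normal bundle is trivial. The isotropic neighbourhood theorem then supplies the chart in Lemma 3.1(2).

Realise $F$ as a filling over $\mathbb B$, using (F1). Then $K\times\partial F$ is prelegendrian, its lift has the inessential filling $K\times F$, and it contains $K\times\{\mathrm{pt}\}$.

*Case (b).* Here $m$ is odd. Connected sum with $S^1\times S^m$ or $S^2\times S^{m-1}$ preserves admissibility and changes $\chi(F)$ by $-2$ or $+2$. So we may assume $\chi(F)=0$.

By (F1), $F$ fills a Legendrian $L\cong S$ in $\mathbb R^{2m+1}$. The normal bundle of $F$ is isomorphic to $TF$, with the Reeb field corresponding to the outward normal. Hence $\operatorname{tb}(L)=\pm\chi(F)=0$. Theorem B gives a prelegendrian $\Lambda\cong S$ in $U$ whose lift has an inessential filling.

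The hyperplane field $T\Lambda\cap\mathcal D$ on $\Lambda$ is coorientable, because $TM/\mathcal D$ is trivial over $U$. A vector field transverse to it has a recurrent orbit. A $C^1$-small perturbation closes a segment of this orbit to a transverse circle $K$, which we may take embedded since $m\ge3$. Its normal bundle is trivial because $S$ is orientable. ∎

## 4. Theorem B: reduction to a statement about fronts

From now on $k=2$, so $m=n+1\ge3$ is odd. The Legendrian $L$ is closed, connected and oriented. Recall that $\operatorname{tb}(L)$ is the linking number of $L$ with its Reeb push-off.

**Lemma 4.1.** *Let $\mathbb R^{2m}\times\mathbb R$ carry a cooriented contact structure tangent to the $\mathbb R$-factor. Suppose $L$ projects to an immersion in $\mathbb R^{2m}$ with transverse double points. Order the two sheets at each double point by height. Then the sum of the intersection signs is $\pm\operatorname{tb}(L)$.*

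*Proof.* The contact hyperplane contains $TL$ and the vertical direction. So the projection of the Reeb field is nowhere tangent to the projection of $L$. Therefore $L$ and a small push-off cross only near the double points. There are two crossings near each, and $L$ is on top at exactly one of them. The linking number is the signed count of the crossings with $L$ on top. ∎

Apply this in the universal cover $M\times\mathbb R$ of $\mathcal C(M)$, to which the Darboux chart and the Legendrian isotopy lift. An embedded prelegendrian has no double points, so $\operatorname{tb}(L)=0$ is necessary in Theorem B.

For sufficiency, write $\mathbb R^{2m+1}=J^1\mathbb R^m$ with contact form
$$du-p\cdot dx-\theta\,dt,\qquad x,p\in\mathbb R^n,\quad t,\theta,u\in\mathbb R.$$
Put $z=(u,t)$ and $w=(x,z)\in X=\mathbb R^{n+2}$. Let $f=w|_L:L\to X$ be the front map. For a smooth $b:X\to\mathbb R^n$, define
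$$\Pi_b=(w,\;p+\theta\,b(w)):\mathbb R^{2m+1}\to\mathbb R^{2m}.$$
The fibres of $\Pi_b$ are lines parametrised by $\theta$ and tangent to the contact structure, so Lemma 4.1 applies to it.

**Proposition 4.2.** *Suppose $\operatorname{tb}(L)=0$. After a Legendrian isotopy there are an open set $O\subset X$, over which $f$ has finite fibres and $\dim\ker df\le1$, and a smooth $b$ compactly supported in $O$, such that $\Pi_b|_L$ is an embedding.*

We prove this in Section 5. First we deduce Theorem B.

### Proof of sufficiency in Theorem B

By Lemma 2.2 we may work in a fat group $G$.

*The model.* Any two symplectic forms on a real vector space have a pair of complementary common Lagrangian subspaces. This is the normal form for skew-Hamiltonian matrices [Wa]. Hence $G$ has coordinates $(x,z,y)$ in which
$$\mathcal D=\ker(dz-W_y\,dx),$$
where $W_y$ is the $2\times n$ matrix with rows $y$ and $By$. Fatness says that the matrix $B$ has no real eigenvalue. Rescaling $t$ rescales $B$, so we may take $B$ as small as we like.

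For $a\in\mathbb R^2\setminus0$, the map $y\mapsto aW_y$ is an isomorphism. So $\mathcal C(G)$ is the space of cooriented contact elements $a\cdot dz-p\cdot dx$ of $X$ with $a\ne0$. The subset $a=(1,-\theta)$ is our Darboux chart.

Consider a diffeomorphism $\Phi(x,z)=(x,z+h(w))$, where $h:X\to\mathbb R^2$ has compact support and $h_z$ is small. It induces a contactomorphism $\Phi_*$ of $\mathcal C(G)$, contact isotopic to the identity by scaling $h$. For a $2\times n$ matrix $P$ and a $2\times2$ matrix $Q$ near $I$, define $y_{P,Q}:L\to\mathbb R^n$ by the equation
$$p=aQ^{-1}(W_y-P).$$
Then $\pi\circ\Phi_*|_L=(\Phi\circ f,\;y_{h_x,\,I+h_z})$.

Call $(w,P,Q)$ *good* if $y_{P,Q}$ is injective on $f^{-1}(w)$ and its differential is injective on $\ker df$ at the points of $f^{-1}(w)$. This is an open condition. Indeed, since $L$ is compact, a sequence of offending pairs or unit vectors has a subsequence converging to an offending pair or vector.

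If $(w,h_x,I+h_z)$ is good for every $w$, then $\pi\circ\Phi_*|_L$ is an embedding. By Lemma 2.1, it suffices to find such an $h$.

*A formal solution.* For $Q=I$ and $P$ with rows $P_1,P_2$, we compute
$$y_{P,I}=P_1+(I-\theta B)^{-1}(p+\theta v),\qquad v=BP_1-P_2.$$
Take $L$, $O$ and $b$ from Proposition 4.2. For small $B$, the map $(f,(I-\theta B)^{-1}(p+\theta b))$ is $C^1$-close to $\Pi_b|_L$, so it is an embedding. Fix such a $B$. Then $P_1=0$, $P_2=-b(w)$, $Q=I$ is good for every $w$.

*Ampleness.* Two points $(p,\theta)\ne(p',\theta')$ over $w$ have the same value of $y_{P,I}$ exactly when
$$(\theta-\theta')v=(I-\theta B)p'-(I-\theta'B)p.$$
A nonzero vector $(\delta p,\delta\theta)\in\ker df$ is killed by $dy_{P,I}$ exactly when
$$\delta\theta\,(v+Bp)+(I-\theta B)\,\delta p=0.$$
Each equation has at most one solution $v$. So for $w\in O$, only finitely many $v$ are excluded. The same holds for $Q$ near $I$, by applying this computation to the contact elements $(aQ^{-1},p)$.

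Changing the $i$-th column of $P$ by $(s_1,s_2)$ changes $v$ by $s_1Be_i-s_2e_i$. This map is injective because $B$ has no real eigenvector. Thus, for $w\in O$ and the other entries fixed, the good values of the $i$-th column form the complement of a finite subset of $\mathbb R^2$. Such a set is connected and has convex hull $\mathbb R^2$.

*Convex integration.* Start with $h=0$ and the formal solution $P$. Suppose inductively that:

- $h$ and $P$ are compactly supported in $O$, and $h_z$ is small;
- $(w,P,I+h_z)$ is good for every $w$;
- the first $i-1$ columns of $P$ equal those of $h_x$.

Gromov's loop lemma [Gr, §2.4] gives a smooth family of loops $\gamma_w:\mathbb R/\mathbb Z\to\mathbb R^2$ of good values for the $i$-th column. The loop $\gamma_w$ has mean $\partial_{x_i}h(w)$, and it is identically zero outside a compact subset of $O$. Put
$$h'=h+\frac1N\int_0^{Nx_i}\big(\gamma_w(s)-\partial_{x_i}h(w)\big)\,ds.$$
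Then $\partial_{x_i}h'=\gamma_w(Nx_i)+O(1/N)$, and all other first derivatives change by $O(1/N)$. Replace $h$ by $h'$, and the first $i$ columns of $P$ by those of $h'_x$. For large $N$ the inductive hypotheses hold for $i+1$. After $n$ steps we have the required $h$. ∎

## 5. Proof of Proposition 4.2

The map $\Pi=\Pi_0$ forgets $\theta$. We regard its target as $\mathbb R_t\times\mathbb R^{2n+1}_{x,p,u}$. Since $L$ is Legendrian, $\partial_\theta\in TL$ exactly where $dt|_{TL}=0$. So $\Pi|_L$ fails to be an embedding at the critical points of $t|_L$ and at its double points. We will cancel both kinds of points in pairs.

### 5.1 Forbidden values

Call $(w,v)\in X\times\mathbb R^n$ *forbidden* if either

- $p+\theta v$ takes the same value at two points of $f^{-1}(w)$, or
- $\delta p+\delta\theta\,v=0$ for a nonzero vector $(\delta p,\delta\theta)\in\ker df$ over $w$.

Then $\Pi_b|_L$ is an embedding exactly when the graph of $b$ contains no forbidden point.

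We parametrise forbidden points by an oriented $n$-manifold $Z=Z_1\sqcup Z_2$ with a map $(\sigma,\kappa):Z\to X\times\mathbb R^n$. In both cases $\sigma$ is induced by $f$.

**Folds.** Let $Z_1$ be the set of fold points of $(x,t):L\to\mathbb R^m$ whose kernel vector has $\delta\theta\ne0$. The covector $\delta p\cdot dx+\delta\theta\,dt$ annihilates $TL$ at such a point. So the image of the fold locus is locally a graph $t=\tau(x)$, and $L$ has local coordinates $(x,s)$ with
$$t=\tau(x)+\varepsilon s^2,\qquad\varepsilon=\pm1.$$
Put $\kappa=-\delta p/\delta\theta=d\tau$, and orient $Z_1$ by the local coordinates $x$. The zeros of $\kappa$ are critical points of $t$. A nondegenerate one of Morse index $i$ has sign
$$\operatorname{sign}\det\operatorname{Hess}\tau=\varepsilon(-1)^i.\tag{1}$$

**Pairs.** Let $Z_2$ be the set of $(q,q')\in L\times L$ with $f(q)=f(q')$ and $\theta(q)>\theta(q')$, at which the map $f(q)-f(q')$ is a submersion. Orient $Z_2$ as the zero set of this map, and put
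$$\kappa=-\frac{p-p'}{\theta-\theta'}.$$
The zeros of $\kappa$ are double points of $\Pi|_L$. Up to one overall sign, their signs are those of Lemma 4.1.

Let $O\subset X$ be the open set over which the front is empty or has one of the following stable local forms:

- one, two or three smooth sheets in general position;
- a cuspidal edge, alone or transverse to one smooth sheet.

Over $O$, the map $f$ is locally injective, with finite fibres and $\dim\ker df\le1$. The map
$$(\sigma,\kappa):\sigma^{-1}(O)\to O\times\mathbb R^n$$
has the forbidden set as its image. It is injective, because equal values of $\kappa$ over one point would contradict the transversality in the list. It is proper, because $\kappa\to\infty$ when $\theta-\theta'$, or the $\delta\theta$-component of a unit kernel vector, tends to zero.

Multijet transversality, applied to local generating functions (see [AGV]), shows that a *generic* $L$ has the following properties.

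- The set $Z\setminus\sigma^{-1}(O)$ has codimension at least two in $Z$. Triple points, and crossings of an edge with a sheet, occur along hypersurfaces of $Z$.
- Each critical point of $t$ lies over a lone cuspidal edge. Each double point of $\Pi|_L$ lies over exactly two smooth sheets. All these points are nondegenerate zeros of $\kappa$, and there are finitely many.

### 5.2 Cancellation

**Lemma 5.1.** *Let $L$ be generic. Suppose some zeros of $\kappa$ are grouped in pairs of opposite sign, with each pair in one component of $Z$. Then there is a smooth $b$, compactly supported in $O$ and zero near the images of the unpaired zeros, whose graph meets the forbidden set only at the unpaired zeros.*

*Proof.* Join the pairs by disjoint embedded arcs in $\sigma^{-1}(O)$ avoiding the other zeros. This is possible because $n\ge2$, so arcs and sets of codimension two do not disconnect. Let $\Gamma$ be the union of the arcs. By general position, $\Gamma$ crosses the hypersurfaces above finitely often, and $\sigma|_\Gamma$ is injective.

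Choose a compact neighbourhood $\mathcal N$ of $\Gamma$, consisting of one ball for each arc, on which $\sigma$ is injective and $\kappa$ has no further zeros. The forbidden points not coming from $\operatorname{int}\mathcal N$ form a closed subset $\mathcal F\subset O\times\mathbb R^n$. Only finitely many points of $\mathcal F$ lie over $\sigma(\Gamma)$. They lie over the crossings, and their values differ from $0$ and from the value of $\kappa$ on $\Gamma$.

On $\mathcal N\times[0,1]$ put
$$\lambda(\zeta,s)=s\kappa(\zeta)+s(1-s)\nu(\zeta),$$
where $\nu\perp\kappa$ is supported near the crossings. Since $n\ge2$, we can choose $\nu$ so that $(\sigma(\zeta),\lambda(\zeta,s))\notin\mathcal F$ for all $\zeta\in\Gamma$ and all $s$. Note that $\lambda=\kappa$ only when $s=1$ or $\kappa=0$.

Identify $\mathcal N$ with $\sigma(\mathcal N)$. Extend $\lambda$ continuously to $X\times[0,1]$ with $\lambda(\cdot,0)=0$. Let $\rho:X\to[0,1]$ be continuous, equal to $1$ exactly on $\sigma(\Gamma)$, and supported very close to it. Put $b(w)=\lambda(w,\rho(w))$. Over $\operatorname{supp}\rho$, the graph of $b$ misses $\mathcal F$. On $\mathcal N$, the map $\kappa-b\circ\sigma$ vanishes exactly along $\Gamma$, and it equals $\kappa$ near $\partial\mathcal N$.

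The paired signs are opposite, so $\kappa-b\circ\sigma$ has degree zero on the boundary of a thin ball around each arc. By Hopf's theorem we can replace it inside these balls by a nowhere-zero map. If the balls are thin enough, the change is as small as we like in $C^0$.

Extend this change to a small change of $b$ supported in $\operatorname{supp}\rho$. The graph still misses $\mathcal F$ there, and it now also misses the image of $\mathcal N$. Finally, approximate $b$ by a smooth function. ∎

### 5.3 Preparing the function $t$

**Lemma 5.2.** *After a Legendrian isotopy, $L$ is generic and has the following properties.*

1. *The critical points of $t$ are grouped in pairs with equal $\varepsilon$ and Morse indices of opposite parity.*
2. *There is a bounded open interval $I$ containing the $t$-values of all double points and all non-extremal critical points. All local maxima lie above $\overline I$, and all local minima lie below it.*

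*Proof.* Start with a generic $L$.

(1) Near a critical point, $(x,\theta)$ are coordinates on $L$. The function $g=u-\theta t$ satisfies $dg=p\cdot dx-t\,d\theta$, so it generates $L$ there. Moreover $\varepsilon=\operatorname{sign}\partial_\theta^2t$.

Let $\varphi$ be a $C^1$-small function supported very near the critical point, and put $\bar\varphi(x)=\int\varphi\,d\theta$. Fix a bump function $\chi(\theta)$ of integral one, supported in the chart away from the $\theta$-value of the critical point. Replace $g$ by
$$g-\int_{-\infty}^\theta(\varphi-\chi\bar\varphi)\,d\theta.$$
This change is compactly supported and $C^1$-small, so it is a Legendrian isotopy. It replaces $t$ by $t+\varphi-\chi\bar\varphi$. The last term is $C^1$-small and supported where $dt\neq0$, so it creates no critical points.

Any compactly supported change of a quadratic form becomes $C^1$-small under the rescaling $\varphi\mapsto\delta^2\varphi(\cdot/\delta)$. Working in a Morse chart, we can therefore do two things.

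- We can create a pair of critical points of indices $1$ and $2$. These are non-extremal because $m\ge3$.
- At a non-extremal critical point, we can precompose $t$ with a compactly supported diffeomorphism fixing that point, so that $\partial^2_\theta t$ has a prescribed sign.

Create enough pairs to match every minimum with a point of index $1$, and every maximum with a point of index $2$. Since $\chi(L)=0$, the remaining points can also be matched with opposite parities. Every pair contains a non-extremal point, whose $\varepsilon$ we adjust.

(2) Generically, at each local extremum the value of $(x,p,u)$ is taken at no other point of $L$, since $m<2n+1$. On a small cap $\{t\ge t_0\}$ around a maximum, apply the contact transformation
$$(t,\theta)\mapsto(\psi(t),\theta/\psi'(t)).$$
Here $\psi$ is an increasing diffeomorphism with $\psi(t)\ge t$, equal to the identity near $t_0$.

This stretches the $\Pi$-image of the cap along a ray that misses the rest of $\Pi(L)$. It creates no double points, so it is a Legendrian isotopy, and it raises the maximum as far as we like. Lower the minima in the same way. ∎

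Let $L^\circ$ be $t^{-1}(I)$ minus the critical points. It is connected, being $L$ minus finitely many disjoint discs and points. We will need that the manifold
$$E=\{(q,q')\in L^\circ\times L^\circ: t(q)=t(q'),\ q\ne q'\}$$
is also connected.

A dense set of points of $L^\circ$ lies on gradient lines that cross all of $I$. After a small deformation of such a line, every point of $L^\circ$ lies on a section of $t:L^\circ\to I$. To join two points of $E$, first move $q$ to its target while $q'$ follows a section. Then move $q'$ to its target while $q$ follows a section through its own target. Finally, perturb the path off the diagonal, which has codimension $n\ge2$.

### 5.4 Joining zeros inside $Z$

A *move* is a diffeomorphism of $\mathbb R\times\mathbb R^{2n+1}$ that preserves $t$ and is generated on the slices by contact Hamiltonians for $du-p\cdot dx$. The Hamiltonians depend on $t$ as a parameter and have compact support.

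A move pulls $du-p\cdot dx$ back to $e^g(du-p\cdot dx)+H\,dt$ for some functions $g,H$. It therefore lifts, by $\theta\mapsto e^g\theta+H$, to a contactomorphism of $\mathbb R^{2m+1}$ that is contact isotopic to the identity. Moves preserve the function $t$ on $L$, the double points of $\Pi|_L$, the order of their sheets, and their signs. They do change the front, and hence $Z$.

**Lemma 5.3.** *Let $L$ be as in Lemma 5.2. Let $\zeta,\zeta'$ be two double points, or two critical points with equal $\varepsilon$. Let $C\subset L$ be a finite union of points and compact smooth arcs that avoids the points underlying $\zeta,\zeta'$ and contains those underlying all other zeros. Then there is a move, equal to the identity near $\Pi(C)$, after which $\zeta$ and $\zeta'$ are joined by a path in $Z$. The signs of all zeros are unchanged.*

*Proof.* Away from critical points, the level sets $L_t$ project to immersed Legendrians in $\mathbb R^{2n+1}$. Call an arc in $L$ *monotone* if it is parametrised by $t$. Along such an arc, a dot denotes $d/dt$, and $\ell(t)\subset\mathbb R^{2n}_{x,p}$ denotes the tangent plane of $L_t$.

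Suppose $\Pi$ embeds a monotone arc. By prescribing the 1-jets or 2-jets of Hamiltonians along it, we can realise by a move any level-preserving isotopy of its image, and any homotopy of the Lagrangian planes $\ell(t)$. The support can be confined to a neighbourhood of the trace of the deformed part. Since $2n+1\ge5$, general position keeps these traces away from $\Pi(C)$ and from all other arcs under consideration.

**Step 1: pairs of monotone arcs.** Along a monotone arc, $\theta=\dot u-p\cdot\dot x$. Hence a pair of monotone arcs lies in $Z_2$ if:

- the arcs have the same $(x,u)$, and $(p'-p)\cdot\dot x>0$;
- the subspaces $\ell\cap\{x=0\}$, $\ell'\cap\{x=0\}$ and $\mathbb R(p'-p)$ are linearly independent.

The second condition says that the front maps of the two slices are transverse.

Suppose these conditions hold near the ends. We achieve them throughout by moves fixed near the ends. Perturb the first arc so that $\dot x\ne0$, which is possible since $n\ge2$. Isotope the second to an arc with the same $(x,u)$ and with $(p'-p)\cdot\dot x>0$. Such an arc exists because the inequality is convex in $p'$. Finally, perturb the planes. This suffices because the independence condition fails only in codimension at least two.

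**Step 2: single monotone arcs.** A monotone arc lies in $Z_1$, with sign $\varepsilon$, exactly when for every $t$:

- $\ell(t)\cap\{x=0\}$ is a line, spanned by some $\eta(t)$ with $\eta\cdot\dot x=1$;
- the second derivative $e(t)$ of the function $\eta(t)\cdot x$ on $L_t$, in the direction of this line, satisfies $\varepsilon e<0$.

Indeed, $e\ne0$ is the fold condition. The kernel vector $(\eta,\delta\theta)$ annihilates $(\dot x,1)$, so $\delta\theta=-1$ and $\eta=d\tau$. The sign comes from the equation $\tau(x)=t-\varepsilon s^2$ on the slice.

Let $\Sigma$ be the set of Lagrangian planes meeting $\{x=0\}$ in a line. It is an affine bundle over $\mathbb{RP}^{n-1}$, so it is connected. The Maslov class vanishes on $\Sigma$, because a small rotation pushes any loop in $\Sigma$ into the contractible set of planes transverse to $\{x=0\}$.

Suppose the two conditions hold near the ends of an arc, with the same $\varepsilon$. Closing the path $\ell(t)$ inside $\Sigma$ gives a well-defined Maslov index $\mu$. If $\mu=0$, we achieve the conditions throughout by moves fixed near the ends, as follows.

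Perturb the arc so that $\dot x\ne0$. Choose $\eta(t)$ with $\eta\cdot\dot x=1$, and planes in $\Sigma$ containing $\eta(t)$, agreeing with the given data near the ends. Both choices are made in affine spaces. Since $\mu=0$, the path $\ell(t)$ is homotopic to this new path relative to the ends, and we realise the homotopy by a move.

Now apply the Hamiltonian
$$c(t)\,\big((p-p(t))\cdot\dot x(t)\big)^3,$$
cut off near the arc. It fixes the arc and the planes, and changes $e(t)$ by a nonzero constant multiple of $c(t)$. A suitable $c$, vanishing near the ends, gives $\varepsilon e<0$.

If no end conditions are imposed, Steps 1 and 2 apply to any short monotone arc or pair of arcs, with no condition on $\mu$. In Step 1 we can then also make both planes transverse to $\{x=0\}$.

**Step 3: choosing a path.** Join $\zeta$ to $\zeta'$ by a path in $E$ if they are double points, and in $L$ if they are critical points. Take its germs at both ends to lie in $Z$. By general position, the one or two resulting arcs in $L$ are embedded and disjoint and avoid $C$, and $t$ is Morse along them. Call the endpoints and the turning points of $t$ *nodes*.

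At each interior node, use the local form of Step 1 or Step 2 to make $Z$ contain a short monotone arc through the node. For critical points, use the common sign $\varepsilon$ of $\zeta$ and $\zeta'$.

Now $t|_Z$ is a submersion at that node, with fibres of dimension $n-1\ge1$. So we can deform the path within the level sets of $t$ until it lies in $Z$ near the node. General position keeps the arcs embedded and disjoint.

The path now consists of monotone pieces, each lying in $Z$ near its ends. For double points, Step 1 applied to each piece finishes the proof.

**Step 4: removing the Maslov obstruction.** For critical points we need $\mu=0$ on each piece. Near a node with coordinates $(x^0,p^0)$, apply for time $j\pi$ a cut-off of the Hamiltonian
$$\tfrac12\big((x_1-x_1^0)^2+(p_1-p_1^0)^2\big).$$
Close to the node, this move covers either the identity or a reflection of $x$-space. So it preserves $Z_1$ and $\varepsilon$ there.

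A half-turn changes $\mu$ of the incoming piece by an amount that is independent of the end plane, since $\Sigma$ is connected. Two half-turns change it by $\pm2$. So this move changes $\mu$ by $\pm j$.

Treat the nodes in order from $\zeta$ to $\zeta'$, including $\zeta'$, and each time make $\mu=0$ on the incoming piece. Then apply Step 2 to every piece. By (1), the signs of the zeros are unchanged. ∎

### 5.5 Conclusion

Prepare $L$ by Lemma 5.2. Use Lemma 5.3 to join each matched pair of critical points in $Z_1$, adding to $C$ the arcs already constructed. Paths in $Z$ persist under small perturbations of $L$, because $Z$ is cut out transversely. So we may restore genericity after every step.

By (1), matched critical points have opposite signs. Lemma 5.1 gives a function $b_1$ for which $\Pi_{b_1}|_L$ is an immersion with exactly the double points of $\Pi|_L$, and with the same signs. By Lemma 4.1, these signs sum to $\pm\operatorname{tb}(L)=0$.

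We can therefore group the double points in pairs of opposite sign. Join these pairs in $Z_2$ by Lemma 5.3, again keeping the earlier arcs fixed. All zeros of $\kappa$ are now paired. A second application of Lemma 5.1 gives $b$ whose graph contains no forbidden point. This proves Proposition 4.2, and with it Theorems B and A. ∎

## 6. Proof of Corollary C

**(1)** Let $\Lambda\subset M\cong\mathbb R^{2m}$ be prelegendrian. Over $\mathcal C(M)$, split $\pi^*TM$ as the sum of $\mathcal D$ and $TM/\mathcal D$. Choose a complex structure $J$ that preserves this splitting and is compatible with $d\alpha$ on $\mathcal D$.

Along the lift, $T\Lambda$ projects to a real line in $TM/\mathcal D$ and meets $\mathcal D$ in a Lagrangian subspace. A complex line in $T\Lambda$ would project to zero and so lie in that Lagrangian, which is impossible. Thus $T\Lambda$ is totally real for $J$.

Now $J$ is a map from $\mathcal C(M)\simeq S^1$ to the space of complex structures on $\mathbb R^{2m}$. The components of that space are homotopy equivalent to $SO(2m)/U(m)$, which is simply connected. So $J$ is homotopic to a constant. Hence the differential of the embedding is homotopic, through monomorphisms, to one that is totally real for a constant complex structure. Gromov's h-principle for totally real embeddings [Gr, §2.4.5] gives a totally real embedding in $\mathbb C^m$.

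Conversely, suppose $S$ has a totally real embedding in $\mathbb C^m$. The h-principle for Legendrian immersions [Gr] and general position give a Legendrian embedding $S\to\mathbb R^{2m+1}$ whose Lagrangian projection is regularly homotopic to that embedding. The projection has an even number of double points, since their parity is invariant under regular homotopy.

The invariant $\operatorname{tb}$ is a signed count of these double points [EES, §3], so it is even. In odd dimension $m\ge3$, stabilisations change $\operatorname{tb}$ by any even integer [EES, §4]. We may therefore arrange $\operatorname{tb}=0$ and apply Theorem B.

Finally, $S^m$ has a totally real embedding in $\mathbb C^m$ exactly when $m\in\{1,3\}$ [Gr, AR, SZ], and here $m\ge3$.

**(2)** A closed connected oriented 3-manifold bounds a compact connected oriented 4-manifold $F$. After a connected sum with $\mathbb{CP}^2$ if necessary, $\chi(F)$ is even. The manifold $F$ has the homotopy type of a 3-complex, and $c_1(TF\otimes\mathbb C)=0$ because $F$ is oriented. So $TF\otimes\mathbb C$ is trivial, and Theorem A(b) applies. ∎
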